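\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\newtheorem{Pro}[The]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Uniqueness for the nonlocal Calder\'on problem\\[2mm] with general kernels of finite propagation}
\vspace{8mm}

\textbf{Abstract}
\end{center}

We consider nonlocal diffusion operators with a bounded interaction set in dimension $n\geq2$. The unknown is the whole two-point kernel $K(x,y)$, which is smooth and positive on the interaction set but has no prescribed structure. When the interaction set is a simple polytope, we prove that the exterior DN map of any bounded open set determines $K$. When it is a ball, we prove the same for kernels with a unique continuation property. We show that this property holds for generic kernels and for kernels which are analytic near the edge of the ball, and that uniqueness can fail without it. More general operators of finite propagation are determined up to multiplication by functions on either side.

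\hrulefill

\section{Introduction}\label{sec:intro}

Let $n\geq 2$ and $s\in[0,1)$. Fix a non-empty bounded open set $\Omega\subset\R^n$ with exterior $\Omega_e:=\R^n\setminus\overline\Omega$, and a compact convex set $\Hh=-\Hh$ with non-empty interior, called the \emph{horizon}. We are interested in the problem
\begin{equation}\label{main-eq}
\begin{array}{rl}
L_Ku=0&\text{in }\Omega\\ u=f&\text{in }\Omega_e
\end{array},\qquad
L_Ku(x):=\mathrm{p.v.}\int_{\R^n}K(x,y)\,(u(x)-u(y))\,dy .
\end{equation}
Put $\kappa(z):=|z|^{-n-2s}$ if $s>0$, and $\kappa:=1$ if $s=0$. We call $K$ a \emph{conductivity with horizon $\Hh$} if, for some $c>0$,
\begin{equation}\label{kernel}
K(x,y)=\big(a(x,y)\kappa(x-y)+b(x,y)\big)\mathbf 1_{\Hh}(x-y)\ \geq\ c\,\kappa(x-y)\mathbf 1_{\Hh}(x-y),
\end{equation}
where $a,b$ are real, symmetric, smooth, and bounded together with all their derivatives. These pairs $(a,b)$ form an open subset $\mathcal K$ of a Fr\'echet space. Problem \eqref{main-eq} is well-posed and has a Dirichlet-to-Neumann (DN) map $\Lambda_K$, formally $f\mapsto L_Ku|_{\Omega_e}$ (see Section \ref{sec:DN}). We ask whether $\Lambda_K$ determines the function $K$ of $2n$ variables.

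For $s>0$ one can write $L_K=(-\Delta)^s+\Psi$, where $\Psi$ is a quasilocal perturbation in the sense of Covi \cite{Co}, with decay function $O(r^{-2s})$. The uniqueness theorems of \cite{Co} concern perturbations which are negligible at infinity compared with the tail of $(-\Delta)^s$. Here the tail is cancelled completely, and the usual tools go with it. Only the collar $(\Omega+\Hh)\setminus\Omega$ interacts with $\Omega$, which may be arbitrarily large compared with $\Hh$. Antilocality fails, since $L_K$ preserves compactness of supports. If $\Omega$ is large, Runge approximation in $L^2(\Omega)$ fails too, since every solution is orthogonal to $L_K\varphi$ whenever $\spt\varphi+\Hh\subset\Omega$.
\vspace{3mm}

We begin with horizons which are \emph{simple polytopes}, meaning that exactly $n$ edges meet at each vertex. Cubes and all symmetric convex polygons are examples. In this case uniqueness needs no further assumption.

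\begin{The}\label{main-poly}
Let $n\geq2$, let $\Omega\subset\R^n$ be a bounded open set, and let $\Hh$ be a simple polytope. If two conductivities with horizon $\Hh$ satisfy $\Lambda_{K_1}=\Lambda_{K_2}$, then $K_1=K_2$ on $\R^n\times\R^n$.
\end{The}

The proof studies the \emph{transfer map} $U$, which sends a solution of the first equation to the solution of the second one with the same exterior data. At each vertex of $\Hh$ the operator has a Volterra structure. It implies that $Uu(z)$ can be computed from the values of $u$ in a cone with apex $z$, one cone for each vertex. A connectedness argument, valid for $n\geq2$, shows that the intersection of these cones suffices. Thus $U$ is local, and this forces it to be the identity.
\vspace{3mm}

When $\Hh$ is the closed unit ball there are no vertices. We say that an operator $A$ has the \emph{unique continuation property (UCP)} if, for all distributions $u$ on $\R^n$, all connected open sets $Y$ and all $x_0\in Y$,
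\begin{equation}\label{ucp}
Au=0\text{ in }Y\quad\text{and}\quad u=0\text{ near }\overline B_1(x_0)\qquad\Longrightarrow\qquad u=0\text{ in }Y+B_1 .
\end{equation}

\begin{The}[UCP for $L_K$]\label{main-ucp}
Let $n\geq2$ and $\Hh=\overline B_1$.
\begin{enumerate}
\item Suppose that $a\kappa+b=\gamma(x)\gamma(y)k_0(x,y)$ in a neighbourhood of $\{|x-y|=1\}$, with $\gamma$ smooth and positive and $k_0$ real-analytic. Then $L_K$ has the UCP.
\item The pairs $(a,b)$ for which $L_K$ has the UCP contain a dense $G_\delta$ subset of $\mathcal K$.
\end{enumerate}
\end{The}

The UCP and propagation of singularities give an \emph{exact} Runge property: solutions can be prescribed at will on certain balls slightly larger than the horizon. With it we show that $U$ is local in a layer, and we then remove layers one at a time.

\begin{The}\label{main-ball}
Let $n\geq2$, let $\Omega\subset\R^n$ be a bounded open set, and let $K_1,K_2$ be conductivities with horizon $\overline B_1$ such that $L_{K_1},L_{K_2}$ have the UCP. If $\Lambda_{K_1}=\Lambda_{K_2}$, then $K_1=K_2$ on $\R^n\times\R^n$.
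\end{The}

Both uniqueness theorems follow from a result on the \emph{admissible} operators of Definition \ref{admissible}. These may be complex and non-symmetric, and their Dirichlet problem need not be well-posed. We therefore use the Cauchy data
$$\Cc_\Omega(A):=\{(u|_{\Omega_e},Au|_{\Omega_e}) : u\in C^\infty(\R^n),\ Au=0\text{ in }\Omega\}.$$

\begin{The}\label{main-general}
Let $n\geq2$, let $\Omega\subset\R^n$ be a bounded open set, and let $A_1,A_2$ be admissible operators with the same horizon. Then $\Cc_\Omega(A_1)=\Cc_\Omega(A_2)$ if and only if $A_1=\alpha A_2\gamma$ for two nowhere vanishing smooth functions $\alpha,\gamma$ which equal $1$ in $\Omega_e$.
\end{The}

The examples in Section \ref{sec:examples} show that Theorem \ref{main-ball} is false without the UCP assumption, that two-point kernels are not determined when the horizon is infinite, and that Theorem \ref{main-general} is false for $n=1$. We always use smooth coefficients and data on the whole exterior. Rough kernels, partial data and stability are not treated.

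\subsection{Connection to the earlier literature}

The fractional Calder\'on problem was introduced and solved by Ghosh, Salo and Uhlmann \cite{GSU}. Their method, based on antilocality and Runge approximation, was extended to rough potentials in \cite{RS}, to higher order local perturbations in \cite{CMRU}, and to some nonlocal ones in \cite{BGU}. Covi \cite{Co} recovered the restriction to $\Omega\times\Omega$ of a finite propagation or rapidly decaying perturbation of $(-\Delta)^s$, as a step towards a general theory of nonlocally perturbed problems. That paper is our starting point. It allows rough perturbations and partial data, so its results are not contained in ours.

As far as we know, the earlier uniqueness theorems for a nonlocal principal part on $\R^n$ or on a manifold concern kernels of infinite range and of a special form. They include the kernels $\gamma(x)^{1/2}\gamma(y)^{1/2}|x-y|^{-n-2s}$, treated in \cite{Co2} and, for bounded measurable $\gamma$, by Uhlmann and Zimmermann \cite{UZ}. They also include fractional powers of second order operators \cite{GU,FGKU} and translation invariant stable kernels \cite{Li}.

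Operators with a finite horizon are the standard models of nonlocal diffusion \cite{DGLZ}. The survey \cite{DDGGTZ} names the identification of their kernel as one of the most important open problems in nonlocal modelling. An optimal control approach is given in \cite{DG}, and the recovery of a reaction coefficient is studied in \cite{ZD}. We know of no previous theorem determining a general two-point kernel from the DN map of \eqref{main-eq}. The closest results are discrete. Curtis and Morrow \cite{CM} recovered nearest neighbour conductances on a square grid, Deng and Jin \cite{DJ} treated lattices of higher dimension, and Covi and Lassas \cite{CL} studied random walks with long jumps on finite graphs.

Several of our tools have classical models. The inverses in Lemma \ref{causal} play the role of Faddeev's directional Green functions, and Proposition \ref{basic}.1 is a variable coefficient form of the Titchmarsh--Lions theorem of supports. Viewing points as functionals on a space of solutions is the idea of the Poisson embedding \cite{LLS}. The first part of Theorem \ref{main-ucp} follows the method of Quinto \cite{Qu} for spherical transforms, and we deduce it from a theorem of Mazzucchelli, Salo and Tzou \cite{MST}. The construction in the Appendix adapts the scheme of Boman's non-injective weighted Radon transform \cite{Bo}.

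\subsection{Organization of the article}

Section \ref{sec:pre} introduces the admissible operators and three auxiliary lemmas. The DN map is defined in Section \ref{sec:DN}. Section \ref{sec:UCP} treats unique continuation, solvability and the exact Runge property. The locality of the transfer map is proved in Section \ref{sec:local}, and the uniqueness theorems in Section \ref{sec:proofs}. Section \ref{sec:examples} contains the examples, one of which relies on a kernel constructed in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}

We write $\E:=C^\infty(\R^n)$ and $\E'$ for the compactly supported distributions. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $A^t$ is the transpose of $A$. The Sobolev spaces on $\R^n$ are denoted by $H^r$. For an open set $V$, the space $\widetilde H^r(V)$ is the closure of $C_c^\infty(V)$ in $H^r$, and its dual is the space of restrictions $H^{-r}(V)$. Balls $B_r(x)$ are open, and $B_r:=B_r(0)$.

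We shall use two general facts. A continuous linear map between Fr\'echet spaces is onto if the preimage of every equicontinuous set under its transpose is equicontinuous (the surjectivity criterion, \cite[\S26]{MV}). A linear map $C_c^\infty(V)\to C^\infty(V)$ which does not increase supports is locally a differential operator (Peetre's theorem, \cite{Pe}).

\subsection{Operators of finite propagation}

We say that $A$ has \emph{propagation in $\Hh$} if $A$ and $A^t$ map $C_c^\infty(\R^n)$ continuously to itself and the Schwartz kernel of $A$ is supported in $\{y-x\in\Hh\}$. Then $A$ acts continuously on $\E$, on $\E'$ and on all distributions, and $\spt Au\subset\spt u+\Hh$. We put
$$\Ss_\Omega(A):=\{u\in\E: Au=0\text{ in }\Omega\},\qquad \ker A:=\{u\in\E:Au=0\text{ in }\R^n\}.$$

\begin{Def}\label{admissible}
Let $A$ have propagation in $\Hh$.
\begin{itemize}
\item $A$ is of \emph{type (P)} if $\Hh$ is a simple polytope and there are $\rho>0$ and $k\in C^\infty(\R^{2n})$ with the following property. For each vertex $p$, the kernel of $A$ equals $k(x,y)\mathbf 1_{\Hh}(y-x)$ on $\{|y-x-p|<\rho\}$, and $k(x,x+p)\neq0$ for all $x$.
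\item $A$ is of \emph{type (B)} if $\Hh=\overline B_1$ and $A=P+T$ as follows. The operator $P$ is pseudodifferential of some order $m\geq0$, with kernel supported in $\{|x-y|\leq\rho\}$ for some $\rho<1$. The kernel of $T$ is $k(x,y)\mathbf 1_{\Hh}(y-x)$, with $k$ smooth and non-zero on $\{|x-y|=1\}$.
\end{itemize}
We call $A$ \emph{admissible} if it is of type (P), or if it is of type (B) and both $A$ and $A^t$ have the UCP.
\end{Def}

If $A$ is admissible, then so are $A^t$ and $\alpha A\gamma$, for all nowhere vanishing $\alpha,\gamma\in\E$. Operators of type (B) propagate regularity in steps of unit length.

\begin{Lem}\label{step}
Let $A$ be of type (B) and $d:=m+\frac{n+1}2$. Let $|\omega|=1$ and $\xi=\pm\omega$. If, microlocally, $Au\in H^\sigma$ at $(x,\xi)$ and $u\in H^\sigma$ at $(x,\xi)$ and $(x+\omega,\xi)$, then $u\in H^{\sigma-d}$ at $(x-\omega,\xi)$.
\end{Lem}

\begin{proof}
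The kernel of $T$ is smooth away from $\{|x-y|=1\}$. Near this set it equals, up to a smooth function,
$$\int_{|\tau|\geq1}e^{i\tau(1-|x-y|)}\,\frac{k(x,y)}{2\pi i\tau}\,d\tau .$$
Hence, modulo a smoothing operator, $T$ is the sum of two properly supported elliptic Fourier integral operators of order $-\frac{n+1}2$. Their canonical transformations are $(y,\xi)\mapsto(y\pm\xi/|\xi|,\xi)$. Call $T_1$ the one which maps $(x-\omega,\xi)$ to $(x,\xi)$. The other one maps $(x+\omega,\xi)$ to $(x,\xi)$, so the assumptions give $T_1u\in H^{\sigma-m}$ at $(x,\xi)$. Applying a parametrix of $T_1$ gives the claim (see \cite[\S25.3]{Ho}).
\end{proof}

\begin{Lem}\label{osc}
Let $|\omega|=1$ and $c>0$, and let $g\in C^\infty(\overline B_1)$ vanish wherever $1-(\omega\cdot z)^2<c$. Then for all $N$ and $\lambda\geq1$,
$$\Big|\int_{B_1}g(z)e^{\pm i\lambda\omega\cdot z}dz\Big|\leq C_{N,c}\,\lambda^{-N}\|g\|_{C^N}.$$
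\end{Lem}

\begin{proof}
The vector field $(\omega-(\omega\cdot z)z)/(1-(\omega\cdot z)^2)$ is tangent to the unit sphere, and the derivative of $\omega\cdot z$ along it is $1$. We integrate by parts along it $N$ times.
\end{proof}

\subsection{Local isomorphisms}

A linear map $U$ between subspaces of $\E$ is \emph{local at $z$} if $u\mapsto Uu(z)$ is the restriction of a distribution supported in $\{z\}$. A subspace of $\E$ is \emph{full} if no non-zero distribution supported at a point annihilates it. Equivalently, its elements realize every finite jet at every point.

\begin{Lem}\label{mult}
Let $U:X_1\to X_2$ be a linear bijection between full subspaces of $\E$. If $U$ and $U^{-1}$ are local at each point of an open set $Z$, then there is a nowhere vanishing $\gamma\in C^\infty(Z)$ such that $Uu=\gamma u$ in $Z$ for all $u\in X_1$.
\end{Lem}

\begin{proof}
By fullness, the distribution supported in $\{z\}$ which represents $u\mapsto Uu(z)$ is unique. Let $Z_N$ be the set of $z\in Z$ where its order is at most $N$. Near a given point, choose $u_1,\dots,u_M\in X_1$ whose $N$-jets form a basis. The coordinates of the $N$-jet of $u$ at $z$ in this basis are $C_iu(z)$, where the $C_i$ are differential operators with smooth coefficients. Then $z\in Z_N$ if and only if
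$$Uu(z)=\sum_iC_iu(z)\,Uu_i(z)\qquad\text{for all }u\in X_1 .$$
So $Z_N$ is closed in $Z$, and in its interior $U$ is a differential operator with smooth coefficients. The same applies to $U^{-1}$.

By Baire's theorem, each non-empty open subset of $Z$ contains a ball on which $U$ and $U^{-1}$ are differential operators $Q,Q'$ with smooth coefficients. After shrinking the ball, their orders are constant. Fullness gives $Q'Q=I$, and since principal symbols multiply, both orders are $0$. Thus $u'\,Uu=u\,Uu'$ for all $u,u'\in X_1$ on a dense subset of $Z$, and hence on $Z$. We define $\gamma:=Uu/u$ wherever $u\neq0$. This gives a smooth function on $Z$, which has no zeros because $X_2$ is full.
\end{proof}

\section{Well-posedness \& DN maps}\label{sec:DN}

Let $K$ be a conductivity, and let $\zeta$ be an even cutoff function supported in the interior of $\Hh$ and equal to $1$ near $0$. Then $L_K$ is the sum of the integral operator with kernel $-(1-\zeta(x-y))K(x,y)$ and of a pseudodifferential operator with kernel supported in $\{x-y\in\spt\zeta\}$, as one sees from the Taylor expansion of $a$ at the diagonal. Thus $L_K=L_K^t$ is of type (P) if $\Hh$ is a simple polytope, and of type (B) if $\Hh=\overline B_1$. The associated form is
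$$B_K(u,v):=\frac12\iint K(x,y)(u(x)-u(y))(v(x)-v(y))\,dx\,dy .$$

\begin{Pro}
The form $B_K$ is bounded on $H^s$ and coercive on $\widetilde H^s(\Omega)$. For each $f\in H^s$ there is a unique $P_Kf\in f+\widetilde H^s(\Omega)$ with $L_KP_Kf=0$ in $\Omega$. If $X:=H^s/\widetilde H^s(\Omega)$, the formula
$$\langle\Lambda_K[f],[g]\rangle:=B_K(P_Kf,g)$$
defines a bounded operator $\Lambda_K:X\to X^*$.
\end{Pro}

\begin{proof}
By \eqref{kernel}, $B_K(u,\overline u)$ is comparable to $\int\mu|\hat u|^2d\xi$, where $\mu(\xi):=\int_{\Hh}\kappa(z)(1-\cos z\cdot\xi)\,dz$. The function $\mu$ is continuous, and it is comparable to $(1+|\xi|)^{2s}$ on $\{|\xi|\geq\delta\}$ for each $\delta>0$. This gives boundedness. For $u\in\widetilde H^s(\Omega)$ we have $\int_{|\xi|<\delta}|\hat u|^2\leq C\delta^n|\Omega|\,\|u\|_{L^2}^2$, and coercivity follows by taking $\delta$ small. Since $B_K(u,g)=\langle L_Ku,g\rangle$ for $u\in H^s$ and $g\in C_c^\infty(\R^n)$, the rest follows from the Lax--Milgram theorem.
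\end{proof}

\begin{Lem}\label{DN-Cauchy}
Let $K_1,K_2$ have horizon $\Hh$, and assume $\Lambda_{K_1}=\Lambda_{K_2}$. For each $u\in\Ss_\Omega(L_{K_1})$ there is $w\in\widetilde H^s(\Omega)$ with $L_{K_2}(u+w)=L_{K_1}u$ in $\R^n$.
\end{Lem}

\begin{proof}
Write $u=\sum_{i\geq0}u_i$ as a locally finite sum of test functions, with $\spt u_i\cap(\overline\Omega+\Hh)=\emptyset$ for $i\geq1$. Then $P_{K_1}u_i=u_i$ for all $i$, and $P_{K_2}u_i=u_i$ for $i\geq1$. Testing the DN maps against $g\in C_c^\infty(\R^n)$ gives $L_{K_2}P_{K_2}u_i=L_{K_1}u_i$ in $\R^n$. We sum over $i$ and take $w:=P_{K_2}u_0-u_0$.
\end{proof}

\section{The UCP and the exact Runge property}\label{sec:UCP}

\subsection{The unique continuation property}

\begin{proof}[Proof of Theorem \ref{main-ucp}]
\textbf{Step 1.} An operator $A$ of type (B) has the UCP as soon as, for all $x_0\in\mathbb Q^n$ and all rational $\epsilon\in(0,\frac12]$,
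\begin{equation}\label{doubling}
u=0\text{ in }B_{1+\epsilon}(x_0),\quad Au=0\text{ in }B_{2\epsilon}(x_0)\qquad\Longrightarrow\qquad u=0\text{ in }B_{1+2\epsilon}(x_0).
\end{equation}
Indeed, in the situation of \eqref{ucp}, let $Y_0$ be the set of $x\in Y$ such that $u=0$ near $\overline B_1(x)$. It is open and non-empty. Let $x\in Y\cap\overline{Y_0}$. Choose a rational $\delta\leq\frac12$ with $B_{3\delta}(x)\subset Y$, and a rational point $x_0\in Y_0\cap B_\delta(x)$. We apply \eqref{doubling} with $\epsilon=2^{-N}\delta,\dots,\delta/2,\delta$ for $N$ large. This gives $u=0$ in $B_{1+2\delta}(x_0)\supset\overline B_1(x)$. Hence $Y_0=Y$.
\vspace{3mm}

\noindent\textbf{Step 2.} We prove \eqref{doubling} for every $A$ of type (B) whose coefficient $k$ is analytic near $\{|x-y|=1\}$. The first claim of the theorem follows by taking $A=\gamma^{-1}L_K\gamma^{-1}$.

Suppose that \eqref{doubling} fails. Let $y_0$ be a point of $\spt u$ closest to $x_0$, and let $x_1$ be the point of the segment $[x_0,y_0]$ with $|x_1-y_0|=1$. Then $x_1\in B_{2\epsilon}(x_0)$ and $\overline B_1(x_1)\cap\spt u=\{y_0\}$. In particular $Pu=0$, and so $Tu=0$, near $x_1$.

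Write points of $\R^{n+2}$ as $\mathbf x=(x,x')$, with $x'\in\R^2$. For smooth $g$ one has
$$\int_{|\mathbf y-\mathbf x|=1}k(x,y)g(y)\,dS(\mathbf y)=2\pi\,Tg(x).$$
The unit sphere centred at $(x_1,0)$ meets $\spt u\times\R^2$ only at $(y_0,0)$. Let $F(\mathbf y):=\chi(\mathbf y)u(y)$, where $\chi$ is a cutoff function with small support which equals $1$ near $(y_0,0)$. Applying the identity to mollifications of $u$, we see that the weighted spherical transform of $F$ vanishes for $\mathbf x$ near $(x_1,0)$.

We now use \cite[Theorem 1.3]{MST}, which states the following. Let $\mathcal R$ be an analytic double fibration transform with nowhere vanishing weight, satisfying the Bolker condition at a point $(\mathbf x,\xi,\mathbf y,\eta)$ of its canonical relation. If $F$ is compactly supported, $\mathcal RF=0$ near $\mathbf x$, and $F$ vanishes near $\mathbf y$ on one side of a $C^2$ hypersurface with conormal $\eta$ at $\mathbf y$, then $F=0$ near $\mathbf y$.

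For $\mathbf x,\mathbf y$ in small neighbourhoods of $(x_1,0),(y_0,0)$, our canonical relation is given by $|\mathbf y-\mathbf x|=1$ and $\xi=\eta=\tau(\mathbf y-\mathbf x)$, $\tau\neq0$. Its projection to $(\mathbf x,\xi)$ is an injective immersion, which is the Bolker condition. Moreover, $F$ vanishes in the cylinder $\{|y-x_0|<|y_0-x_0|\}$, whose conormal at $(y_0,0)$ is $(y_0-x_1,0)$. Thus $y_0\notin\spt u$, a contradiction.
\vspace{3mm}

\noindent\textbf{Step 3.} For the second claim, fix $x_0,\epsilon$ as in \eqref{doubling}, a rational point $x_1\in B_{2\epsilon}(x_0)$, a real $\varphi\in C_c^\infty(B_1(x_1))$, and $N\in\mathbb N$. Let $\mathcal F$ be the set of $(a,b)\in\mathcal K$ for which there is a distribution $u$ with
\begin{equation}\label{bad}
\spt u\subset\overline B_3(x_0)\setminus B_{1+\epsilon}(x_0),\quad \|u\|_{H^{-N}}\leq N,\quad L_Ku=0\text{ in }B_{2\epsilon}(x_0),\quad\langle u,\varphi\rangle=1 .
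\end{equation}
The balls $B_1(x_1)$ cover $B_{1+2\epsilon}(x_0)$, and $\varphi$ can be restricted to a countable dense family. After cutting off and normalizing $u$, we see that every pair violating \eqref{doubling} lies in one of countably many such sets. Each $\mathcal F$ is closed, by weak compactness in $H^{-N}$ and because $L_K\psi\in H^N$ depends continuously on $(a,b)$ for each test function $\psi$. By Baire's theorem it remains to show that $\mathcal F$ has empty interior.

Take a unit vector $\omega\perp x_1-x_0$. Since $1+4\epsilon^2\leq(1+\epsilon)^2$, the points $x_1$ and $x_1\pm\omega$ lie in $B_{1+\epsilon}(x_0)$. Choose a real $\chi\in C_c^\infty(B_{2\epsilon}(x_0))$, $\chi\not\equiv0$, supported so close to $x_1$ that $\spt\chi+\{0,\pm\omega\}\subset B_{1+\epsilon}(x_0)$ and $|x-y|<1$ on $\spt\chi\times\spt\varphi$. Let $\zeta\in C_c^\infty(B_{1+\epsilon}(x_0))$ equal $1$ near $\spt\chi+\{0,\pm\omega\}$, and put $\psi_\lambda(x):=\chi(x)\cos(\lambda\omega\cdot x)$.

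Fix $(a,b)\in\mathcal K$. For $x\in\spt(1-\zeta)$ we have $L_K\psi_\lambda(x)=-\int_{B_1}K(x,x+z)\psi_\lambda(x+z)\,dz$, and the integrand vanishes for $z$ in a fixed neighbourhood of $\{0,\pm\omega\}$. By Lemma \ref{osc},
$$e_\lambda:=\|(1-\zeta)L_K\psi_\lambda\|_{H^N}=O(\lambda^{-\infty}).$$
Let $t_\lambda:=e_\lambda^{1/2}+e^{-\lambda}$ and $b_\lambda:=b+t_\lambda(\psi_\lambda\otimes\varphi+\varphi\otimes\psi_\lambda)$. Then $(a,b_\lambda)\to(a,b)$ in $\mathcal K$. The corresponding conductivity $K_\lambda$ satisfies $L_{K_\lambda}\psi_\lambda=L_K\psi_\lambda-t_\lambda\|\psi_\lambda\|_{L^2}^2\varphi$ outside $\spt\chi$. If $u$ satisfied \eqref{bad} for $K_\lambda$, we would get
$$0=\langle u,L_{K_\lambda}\psi_\lambda\rangle=\langle u,(1-\zeta)L_K\psi_\lambda\rangle-t_\lambda\|\psi_\lambda\|^2_{L^2},$$
and so $\|\psi_\lambda\|_{L^2}^2\leq Ne_\lambda^{1/2}$. This is impossible for large $\lambda$, because $\|\psi_\lambda\|_{L^2}^2\to\frac12\|\chi\|_{L^2}^2$.
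\end{proof}

\subsection{Solvability and supports}

For a vertex $p$ of a polytope $\Hh$, let $\Gamma_p$ be the closed cone generated by $\Hh-p$. Note that $\Gamma_{-p}=-\Gamma_p$.

\begin{Lem}\label{causal}
Let $A$ be of type (P) and let $p$ be a vertex of $\Hh$. There is a continuous linear map $G_p:C_c^\infty(\R^n)\to\E$ such that
$$AG_pf=G_pAf=f,\qquad\spt G_pf\subset\spt f+p-\Gamma_p .$$
\end{Lem}

\begin{proof}
Since $\Hh$ is simple, a linear change of variables makes $\Gamma:=\Gamma_p$ equal to $[0,\infty)^n$. Let $t(y):=y_1+\dots+y_n$ and $\E_\tau:=\{u\in\E:u=0\text{ where }t>\tau\}$. Call an operator \emph{causal} if it maps each $\E_\tau$ continuously to itself and preserves, for each $z$, the property of vanishing on $z+\Gamma$. It suffices to show that $\widetilde Au(z):=Au(z-p)$ has a causal inverse, and to set $G_pf:=\widetilde A^{-1}(f(\cdot-p))$.

Cutting off the kernel near the vertex, we write
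$$\widetilde Au(z)=\int_\Gamma\beta(z,h)u(z+h)\,dh+Ru(z).$$
Here $\beta$ is smooth, vanishes for $h$ outside a fixed compact set, and $\beta(z,0)\neq0$. The operator $R$ is continuous on $\E$, and its kernel is supported in $\{y-z\in\Hh-p,\ t(y-z)\geq c\}$ for some $c>0$. So $R$ is causal and maps $\E_\tau$ into $\E_{\tau-c}$.

The operator $Q:=\beta(z,0)^{-1}(-\partial_1)\cdots(-\partial_n)$ is causal and bijective on each $\E_\tau$. Integration by parts in $h$ gives
$$Q\widetilde A=I+V+QR,\qquad Vu(z)=\sum_F\int_F\beta_F(z,h)u(z+h)\,dh ,$$
where $F$ runs over the faces of $\Gamma$ of positive dimension, and the $\beta_F$ are smooth and compactly supported in $h$. Fix $z_0,\tau,N$. For $u\in\E_\tau$ and $\sigma\leq\tau$ let
$$M_u(\sigma):=\sup\{|\partial^\nu u(y)|:|\nu|\leq N,\ y\in z_0+\Gamma,\ t(y)\geq\sigma\}.$$
Only the compact set $(z_0+\Gamma)\cap\{t\leq\tau\}$ contributes. Each face contains a coordinate half-axis, so $M_{Vu}(\sigma)\leq C\int_\sigma^\tau M_u$. By iteration, $M_{V^ju}(\sigma)\leq C^j(\tau-\sigma)^jM_u(\sigma)/j!$. Hence the Neumann series converges in $\E$ and gives a causal inverse of $I+V$.

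The causal operator $(I+V)^{-1}QR$ maps $\E_\tau$ into $\E_{\tau-c}$, so its Neumann series is locally finite. Therefore $I+V+QR$ has a causal inverse, and $\widetilde A^{-1}=(I+V+QR)^{-1}Q$.
\end{proof}

For the ball, an estimate takes the place of these inverses.

\begin{Lem}\label{estimate}
Let $A$ be of type (B) with the UCP.
\begin{enumerate}
\item If $w\in\E'$, then $\spt w+\overline B_1\subset\conv\spt Aw$, and $w$ is smooth if $Aw$ is.
\item Let $E$ be a closed ball. Let $S=\emptyset$, or $S=\overline B_{1+\eta}(x)$ with $\eta>0$ and $\dist(x,E)^2>2\eta+\eta^2$. For each $N$ there are $M,C$ such that
$$\|w\|_{H^{-M}}\leq C\|Aw\|_{H^{-N}(\R^n\setminus S)}$$
for all distributions $w$ supported in $E$ for which the right hand side is finite.
\end{enumerate}
\end{Lem}

\begin{proof}
The inclusion follows from \eqref{ucp}, by taking for $Y$ the open half-spaces disjoint from $\spt Aw$.

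Suppose that $\spt w\subset E$ and $Aw\in H^\sigma_{\mathrm{loc}}(\R^n\setminus S)$. Let $z\in E$ and $|\xi|=1$. The points $z\pm\xi$ cannot both belong to $S$, since the parallelogram law would give $|z-x|^2+1\leq(1+\eta)^2$. By convexity of $S$, we can choose $\omega=\pm\xi$ so that $z+j\omega\notin S$ for all integers $j\geq1$. Fix an integer $J$ larger than the diameter of $E$. Then $w$ vanishes near $z+j\omega$ for $j\geq J$. Applying Lemma \ref{step} successively at $z+J\omega,\dots,z+\omega$, we find that $w\in H^{\sigma-Jd}$ at $(z,\xi)$. Hence $w\in H^{\sigma-Jd}$. With $S=\emptyset$ and $\sigma$ arbitrary, this completes the proof of the first claim.

Now let $M:=N+Jd$. By what we have just shown and the closed graph theorem,
$$\|w\|_{H^{-M}}\leq C\big(\|Aw\|_{H^{-N}(\R^n\setminus S)}+\|w\|_{H^{-M-1}}\big).$$
If the last term could not be dropped, the compact Sobolev embedding would give $w\neq0$ with $\spt w\subset E$ and $\spt Aw\subset S$. The first claim excludes this. Indeed, it gives $w=0$ if $S=\emptyset$, and otherwise it gives $\spt w\subset\overline B_\eta(x)$, which is disjoint from $E$.
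\end{proof}

\begin{Pro}\label{basic}
Let $A$ be admissible.
\begin{enumerate}
\item If $w\in\E'$, then $\spt w+\Hh\subset\conv\spt Aw$, and $w$ is smooth if $Aw$ is. In particular, $A$ is injective on $\E'$.
\item For each $f\in C_c^\infty(\R^n)$ there is $u\in\E$ with $Au=f$.
\item If $F\in\E'$ annihilates $\ker A$, then $F=A^tw$ for some $w\in\E'$.
\item The space $\ker A$ is full.
\end{enumerate}
\end{Pro}

\begin{proof}
The last claim follows from the third one and from the first one for $A^t$.

Let $A$ be of type (B). The first claim is Lemma \ref{estimate}.1. An equicontinuous subset of $\E'$ is supported in a fixed ball and bounded in some $H^{-N}$. By Lemma \ref{estimate} with $S=\emptyset$, the same is true of its preimage under $A^t$. So $A:\E\to\E$ is onto, and the third claim follows from the open mapping theorem.

Let $A$ be of type (P). The second claim follows from Lemma \ref{causal}. If $F\in\E'$ annihilates $\ker A$, define a distribution $w$ by $\langle w,f\rangle:=\langle F,G_pf\rangle$. It does not depend on $p$, because $G_pf-G_qf\in\ker A$. It satisfies $A^tw=F$, and $\spt w\subset\spt F-p+\Gamma_p$ for all $p$. Given $\theta\in\R^n$, let $p$ be a vertex at which $y\mapsto\theta\cdot y$ attains its maximum over $\Hh$. Then $\theta\cdot y\leq0$ on $\Gamma_p$, and so
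$$\sup_{\spt w+\Hh}\theta\cdot y\leq\sup_{\spt F}\theta\cdot y .$$
Thus $\spt w+\Hh\subset\conv\spt F$, which proves the third claim.

If we start from $w\in\E'$ and $F=A^tw$, the construction returns $w$. So the inclusion in the first claim holds for $A^t$. Suppose in addition that $F$ is smooth. Lemma \ref{causal}, applied to $A^t$ and $-p$, gives $w'\in\E$ supported in $\spt F-p+\Gamma_p$ with $A^tw'=F$. Bounded neighbourhoods of $\Gamma_p$ and $-\Gamma_p$ have bounded intersection, so we may compute $\langle w,f\rangle=\langle A^tw',G_pf\rangle=\langle w',f\rangle$. Hence $w$ is smooth. Exchanging $A$ and $A^t$ gives the first claim.
\end{proof}

\subsection{The exact Runge property}

\begin{Pro}\label{runge}
Let $A$ be admissible of type (B). Let $|x|>r>0$ and $\eta>0$ satisfy $2\eta+\eta^2<(|x|-r)^2$. For each $\varphi\in\E$ there is $u\in\Ss_{B_r}(A)$ with $u=\varphi$ in a neighbourhood of $\overline B_{1+\eta}(x)$.
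\end{Pro}

\begin{proof}
Since $\eta$ can be slightly increased, it suffices to obtain $u=\varphi$ on $S:=\overline B_{1+\eta}(x)$. Let $E:=\overline B_r$, and consider the map
$$\{v\in\E:v|_S=0\}\longrightarrow C^\infty(E),\qquad v\mapsto Av|_E .$$
The dual of $C^\infty(E)$ consists of the distributions $w$ supported in $E$. If the functionals $v\mapsto\langle w,Av\rangle$ range in an equicontinuous set, then $A^tw$ is bounded in some $H^{-N}(\R^n\setminus S)$. By Lemma \ref{estimate}.2, $w$ is then bounded in some $H^{-M}$. So the map is onto. We choose $v$ with $Av=-A\varphi$ on $E$ and put $u:=\varphi+v$.
\end{proof}

\section{Locality of the transfer map}\label{sec:local}

Let $A_1,A_2$ be admissible with the same horizon, and let $D:=A_1-A_2$. The inclusion $\Cc_\Omega(A_1)\subset\Cc_\Omega(A_2)$ means that for each $u\in\Ss_\Omega(A_1)$ there is $Uu\in\E$ with
\begin{equation}\label{transfer}
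\spt(Uu-u)\subset\overline\Omega,\qquad A_2Uu=A_1u\ \text{ in }\R^n .
\end{equation}
The equation can also be written as $A_2(Uu-u)=Du$. By Proposition \ref{basic}.1, $Uu$ is its only solution which differs from $u$ by a compactly supported function. So the \emph{transfer map} $U$ is linear, and its values do not change when $\Omega$ is enlarged. If the Cauchy data are equal, $U$ is a bijection $\Ss_\Omega(A_1)\to\Ss_\Omega(A_2)$ taking $\ker A_1$ onto $\ker A_2$, and $U^{-1}$ is the transfer map from $A_2$ to $A_1$.

\begin{Pro}\label{local-poly}
Let $A_1,A_2$ be of type (P), with $\Cc_\Omega(A_1)=\Cc_\Omega(A_2)$. There is a nowhere vanishing $\gamma\in\E$ such that $Uu=\gamma u$ for all $u\in\ker A_1$.
\end{Pro}

\begin{proof}
By Lemma \ref{mult} and symmetry, it suffices to show that $U|_{\ker A_1}$ is local at each point. After a translation, the point is the origin.
\vspace{3mm}

\noindent\textbf{Step 1.} Let $G_p$ be the inverses of $A_2$ from Lemma \ref{causal}, and let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $\overline\Omega+\Hh$. Define $F_p\in\E'$ by
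$$\langle F_p,u\rangle:=u(0)+G_p(\chi Du)(0),\qquad u\in\E .$$
Since $\Hh+p\subset-\Gamma_p$, the function $G_p(\chi Du)$ is supported in $\spt u-\Gamma_p$. Hence $\spt F_p\subset\Gamma_p$. If $u\in\ker A_1$, then $\chi Du=A_2(Uu-u)$, and so $\langle F_p,u\rangle=Uu(0)$ for all $p$. By Proposition \ref{basic} there are unique $w_{pq}\in\E'$ such that
$$F_p-F_q=A_1^tw_{pq},\qquad\text{and hence}\qquad w_{pq}+w_{qq'}=w_{pq'} .$$

Let $h(\theta):=\max_{y\in\Hh}\theta\cdot y$ and $N_p:=\{\theta:\theta\cdot p=h(\theta)\}$. The closed cones $N_p$ cover $\R^n$, and $\Gamma_p=\{y:\theta\cdot y\leq0\text{ for all }\theta\in N_p\}$. If $\theta\in N_p\cap N_q$, then $F_p-F_q$ is supported in $\{\theta\cdot y\leq0\}$. By Proposition \ref{basic}.1,
\begin{equation}\label{wall}
\spt w_{pq}\subset\{x:\theta\cdot x+h(\theta)\leq0\}\qquad\text{for all }\theta\in N_p\cap N_q .
\end{equation}

\noindent\textbf{Step 2.} For $x\in\R^n$ let
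$$\Theta_x:=\{\theta\in\R^n:\theta\cdot x+h(\theta)>0\},\qquad V_x:=\{p:N_p\cap\Theta_x\neq\emptyset\}.$$
The complement $C$ of $\Theta_x$ is a closed convex cone. It contains no line, since $h(\theta)+h(-\theta)>0$ for $\theta\neq0$. If $C$ contains a vector $\theta_0\neq0$, then $\Theta_x$ is star-shaped with respect to $-\theta_0$. Otherwise $\Theta_x=\R^n\setminus\{0\}$. Because $n\geq2$, the set $\Theta_x$ is non-empty and connected in both cases.

The finitely many relatively closed sets $N_p\cap\Theta_x$, $p\in V_x$, cover $\Theta_x$. So any two of them are joined by a chain in which consecutive sets intersect. Adding along the chain and using \eqref{wall}, we obtain
\begin{equation}\label{chain}
w_{pq}=0\ \text{ near }x\qquad\text{for all }p,q\in V_x .
\end{equation}

\noindent\textbf{Step 3.} For a vertex $p$, define a distribution $w_p$ by requiring that $w_p=w_{pq}$ near $x$ whenever $q\in V_x$. By \eqref{chain} the germ at $x$ does not depend on $q$. The germs fit together, because $V_x\subset V_{x'}$ for $x'$ close to $x$. Clearly $w_p\in\E'$ and $w_p-w_q=w_{pq}$.

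If $x\in\spt w_p$, then $p\notin V_x$. This means that $\theta\cdot(x+p)\leq0$ for all $\theta\in N_p$. Thus $\spt w_p\subset-p+\Gamma_p$, and $\spt A_1^tw_p\subset\Gamma_p$. The distribution $F_p-A_1^tw_p$ is independent of $p$, so it is supported in $\bigcap_p\Gamma_p=\{0\}$. On $\ker A_1$ it agrees with $u\mapsto Uu(0)$.
\end{proof}

\begin{Pro}\label{local-ball}
Let $A_1,A_2$ be admissible of type (B), with $\Cc_{B_r}(A_1)=\Cc_{B_r}(A_2)$, and let $Z:=\{z:|z|^2>r^2-1\}$. There is a nowhere vanishing $\gamma\in C^\infty(Z)$ such that $Uu=\gamma u$ in $Z$ for all $u\in\Ss_{B_r}(A_1)$.
\end{Pro}

\begin{proof}
Write $\Ss:=\Ss_{B_r}(A_1)$. For $\rho>r$ consider the statement
\begin{quote}
$(*_\rho)$\quad if $|x|>\rho$ and $u\in\Ss$ vanishes near $\overline B_1(x)$, then so does $Uu$.
\end{quote}
It holds for $\rho=r+1$, by \eqref{transfer}. Fix $\rho_0\in(r,r+1)$, and let $\eta:=(r+1-\rho_0)/M$ with an integer $M$ so large that $2\eta+\eta^2<(\rho_0-r)^2$. In the first two steps we show that $(*_{\rho+\eta})$ implies $(*_\rho)$ for $\rho\geq\rho_0$.
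\vspace{3mm}

\noindent\textbf{Step 1.} Assume $(*_{\rho+\eta})$, and let $Y:=\{|x|>\rho\}$. We extend $U$ to functions which are not solutions. Given $\varphi\in\E$ and $x\in Y$, Proposition \ref{runge} provides $u\in\Ss$ with $u=\varphi$ in $B_{1+\eta}(x)$. Put
$$U_x\varphi:=Uu|_{B_{1+\eta}(x)} .$$
To see that this does not depend on the choice of $u$, suppose that $u=0$ in $B_{1+\eta}(x)$. Then $A_2Uu=A_1u=0$ in $B_\eta(x)$. This ball contains a point $x'$ with $|x'|>\rho+\eta$, and $Uu$ vanishes near $\overline B_1(x')$ by $(*_{\rho+\eta})$. The UCP for $A_2$ gives $Uu=0$ in $B_{1+\eta}(x)$.

By Proposition \ref{runge}, a single $u$ can be used for all centres close to $x$. Hence, for fixed $z$, the value $U_x\varphi(z)$ is locally constant in $x\in B_{1+\eta}(z)\setminus\overline B_\rho$. This set is connected, since $n\geq2$. So the functions $U_x\varphi$ are restrictions of one function $\widetilde U\varphi\in C^\infty(Y+B_{1+\eta})$. The map $\widetilde U$ is linear and agrees with $U$ on $\Ss$. The restriction of $\widetilde U\varphi$ to $B_{1+\eta}(x)$, $x\in Y$, depends only on the restriction of $\varphi$ to the same ball. Finally,
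$$\widetilde U\varphi=\varphi\ \text{ outside }\overline B_r,\qquad A_2\widetilde U\varphi=A_1\varphi\ \text{ in }Y .$$

\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{shadow}
\spt\varphi\subset\overline B_\epsilon(y),\quad x\in Y,\quad|x-y|>1+\epsilon\qquad\Longrightarrow\qquad\widetilde U\varphi=0\text{ near }\overline B_1(x).
\end{equation}
The set $Y':=Y\setminus\overline B_{1+\epsilon}(y)$ is the complement of two closed balls, so it is connected and unbounded. We have $A_2\widetilde U\varphi=0$ in $Y'$, and $\widetilde U\varphi=0$ near infinity. We extend $\widetilde U\varphi$ to $\R^n$ after multiplying it by a cutoff function equal to $1$ on $Y+B_{1+\eta/2}$. The UCP then gives $\widetilde U\varphi=0$ in $Y'+B_1$, which proves \eqref{shadow}.

Let now $x\in Y$, and let $u\in\Ss$ vanish near $\overline B_1(x)$. In $B_{1+\eta}(x)$, the function $u$ is a finite sum of functions $\varphi$ as in \eqref{shadow}. So $Uu=0$ near $\overline B_1(x)$, which is $(*_\rho)$.
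\vspace{3mm}

\noindent\textbf{Step 3.} After $M$ repetitions we have $\widetilde U$ and \eqref{shadow} for $\rho=\rho_0$. Let $Z_0:=\{|z|^2>\rho_0^2-1\}$, and take $z\in Z_0$ and $y\neq z$. Since $n\geq2$, there is a unit vector $\omega\perp y-z$ with $\omega\cdot z\geq0$. If $t<1$ is close to $1$, the point $x:=z+t\omega$ satisfies
$$|x|^2\geq|z|^2+t^2>\rho_0^2,\qquad|x-z|<1,\qquad|x-y|^2=t^2+|y-z|^2>1 .$$
In particular $Z_0\subset Y+B_1$. By \eqref{shadow}, $\widetilde U\varphi$ vanishes near $z$ whenever $\varphi$ is supported close enough to $y$. A partition of unity gives $Z_0\cap\spt\widetilde U\varphi\subset\spt\varphi$ for all $\varphi\in C_c^\infty(\R^n)$. This extends to all $\varphi\in\E$, since the values of $\widetilde U\varphi$ near a point depend only on those of $\varphi$ in a bounded set.

By Peetre's theorem, $U$ is local at each point of $Z_0$. Letting $\rho_0\to r$, we see that $U$ is local at each point of $Z$. The same holds for $U^{-1}$, and Lemma \ref{mult} concludes the proof.
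\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

To iterate Proposition \ref{local-ball} we need to pass to the transposed operators. This is done with an identity of Alessandrini type.

\begin{Lem}\label{alex}
Let $A_1,A_2$ be admissible, and suppose that $D=A_1-A_2$ has a compactly supported kernel. Each of the inclusions $\Cc_\Omega(A_1)\subset\Cc_\Omega(A_2)$ and $\Cc_\Omega(A_2^t)\subset\Cc_\Omega(A_1^t)$ is equivalent to
$$\langle Du,v\rangle=0\qquad\text{for all }u\in\Ss_\Omega(A_1),\ v\in\Ss_\Omega(A_2^t).$$
\end{Lem}

\begin{proof}
By symmetry it is enough to treat the first inclusion. If it holds, then $\langle Du,v\rangle=\langle Uu-u,A_2^tv\rangle=0$. Conversely, assume the identity and let $u\in\Ss_\Omega(A_1)$. The test function $Du$ annihilates $\ker A_2^t$, so by Proposition \ref{basic} it equals $A_2w$ with $w\in C_c^\infty(\R^n)$. Given $f\in C_c^\infty(\Omega_e)$, choose $v\in\E$ with $A_2^tv=f$. Then $\langle w,f\rangle=\langle Du,v\rangle=0$. Thus $\spt w\subset\overline\Omega$, and $Uu:=u+w$ satisfies \eqref{transfer}.
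\end{proof}

\begin{Lem}[Layer stripping]\label{strip}
Let $A_1,A_2$ be admissible of type (B), with $\Cc_{B_r}(A_1)=\Cc_{B_r}(A_2)$ for some $r\geq1$. Let $r':=(r^2-\frac12)^{1/2}$. There are nowhere vanishing $\alpha,\gamma\in\E$, equal to $1$ outside $B_r$, such that $\Cc_{B_{r'}}(A_1)=\Cc_{B_{r'}}(\alpha A_2\gamma)$.
\end{Lem}

\begin{proof}
\textbf{Step 1.} If $|x|>r$, Proposition \ref{runge} shows that each $\varphi\in\E$ agrees near $\overline B_1(x)$ with an element of $\Ss_{B_r}(A_1)$. Hence, for $R\geq r$,
\begin{equation}\label{rows}
\spt Du\subset\overline B_R\ \text{ for all }u\in\Ss_{B_r}(A_1)\qquad\Longrightarrow\qquad\spt D\varphi\subset\overline B_R\ \text{ for all }\varphi\in\E .
\end{equation}
The same is true with $D^t,A_1^t$ in place of $D,A_1$. Since $Du=A_2(Uu-u)$, we can take $R=r+1$ in \eqref{rows}, and the kernel of $D$ is compactly supported. By Lemma \ref{alex}, applied in both orders, $\Cc_{B_r}(A_1^t)=\Cc_{B_r}(A_2^t)$. Let $U'$ be the transfer map from $A_1^t$ to $A_2^t$.
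\vspace{3mm}

\noindent\textbf{Step 2.} By Proposition \ref{local-ball}, $U$ and $U'$ act in $Z=\{|z|^2>r^2-1\}$ as multiplication by nowhere vanishing smooth functions, equal to $1$ outside $B_r$. These functions have smooth logarithms which vanish outside $B_r$, obtained by integrating along rays from infinity. Cutting off the logarithms, we get nowhere vanishing $\gamma,\alpha\in\E$ such that $Uu=\gamma u$ and $U'v=\alpha v$ outside $B_{r'}$.

We now replace $A_2$ by $\alpha A_2\gamma$. This preserves the assumptions, and it replaces $U,U'$ by $\gamma^{-1}U,\alpha^{-1}U'$. So we may suppose that
\begin{equation}\label{normal}
\spt(Uu-u)\subset\overline B_{r'},\qquad\spt(U'v-v)\subset\overline B_{r'}
\end{equation}
for all $u\in\Ss_{B_r}(A_1)$ and $v\in\Ss_{B_r}(A_1^t)$.
\vspace{3mm}

\noindent\textbf{Step 3.} For $v\in\Ss_{B_r}(A_1^t)$, the function $D^tv=A_2^t(U'v-v)$ is supported in $\overline B_{r'+1}$. Since $r'+1\geq r$, the transposed form of \eqref{rows} shows that $\spt D^tv\subset\overline B_{r'+1}$ for every $v\in\E$.

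Let $v\in\Ss_{B_{r'}}(A_2^t)$. For all $u\in\ker A_1$, \eqref{normal} gives
$$\langle D^tv,u\rangle=\langle A_2^tv,Uu-u\rangle=0 .$$
By Proposition \ref{basic}, $D^tv=A_1^tw$ with $w$ smooth and supported in $\overline B_{r'}$. Then $A_1^t(v-w)=A_2^tv$. This proves $\Cc_{B_{r'}}(A_2^t)\subset\Cc_{B_{r'}}(A_1^t)$, and Lemma \ref{alex} gives $\Cc_{B_{r'}}(A_1)\subset\Cc_{B_{r'}}(A_2)$. Since \eqref{normal} also holds for the inverses of $U$ and $U'$, the opposite inclusion follows by exchanging the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-general}]
If $A_1=\alpha A_2\gamma$ with $\alpha=\gamma=1$ in $\Omega_e$, then $u\mapsto\gamma u$ is a bijection $\Ss_\Omega(A_1)\to\Ss_\Omega(A_2)$ which preserves Cauchy data. For the converse, assume $\Cc_\Omega(A_1)=\Cc_\Omega(A_2)$.
\vspace{3mm}

\noindent\textbf{Step 1.} We show that $Uu=\gamma u$ for all $u\in\ker A_1$, with $\gamma\in\E$ nowhere vanishing. For type (P) this is Proposition \ref{local-poly}.

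For type (B), the Cauchy data agree on any ball $B_r\supset\Omega$. Each application of Lemma \ref{strip} lowers $r^2$ by $\frac12$. So after finitely many of them, $A_1$ and $\alpha_1A_2\gamma_1$ have the same Cauchy data on a ball of radius less than $1$. Here $\alpha_1,\gamma_1$ have no zeros and equal $1$ near infinity. Proposition \ref{local-ball} now applies with $Z=\R^n$, and the transfer map of this pair is multiplication by a function $\gamma_2$ of the same kind. For $u\in\ker A_1$, the function $\gamma_1\gamma_2u$ lies in $\ker A_2$ and equals $u$ near infinity. Hence it is $Uu$.

In both cases $\gamma=1$ in $\Omega_e$, by \eqref{transfer} and because $\ker A_1$ is full.
\vspace{3mm}

\noindent\textbf{Step 2.} By Step 1, the admissible operators $A_1$ and $A_3:=A_2\gamma$ have the same kernel in $\E$. So $V(A_3u):=A_1u$ defines a linear bijection $A_3\E\to A_1\E$. Both spaces are full, by Proposition \ref{basic}.2.

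The distribution $u\mapsto A_1u(x)$ is supported in $x+\Hh$ and annihilates $\ker A_3$. By Proposition \ref{basic} it equals $A_3^tw$ with $\spt w+\Hh\subset x+\Hh$, that is, with $\spt w\subset\{x\}$. Thus $V$ is local at every point. By symmetry, so is $V^{-1}$. Lemma \ref{mult} gives $A_1=\alpha A_2\gamma$, with $\alpha\in\E$ nowhere vanishing.
\vspace{3mm}

\noindent\textbf{Step 3.} Let $f\in C_c^\infty(\Omega_e)$ have support of smaller diameter than $\Hh$, and choose $u\in\E$ with $A_1u=f$. Then $\gamma u-Uu$ is compactly supported, and $A_2(\gamma u-Uu)=(\alpha^{-1}-1)f$. Proposition \ref{basic}.1 forces $\gamma u-Uu=0$, and so $(\alpha^{-1}-1)f=0$. Hence $\alpha=1$ in $\Omega_e$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-poly} and \ref{main-ball}]
In both cases $L_{K_1},L_{K_2}$ are admissible. The function $w$ in Lemma \ref{DN-Cauchy} is smooth by Proposition \ref{basic}.1. Applying that lemma in both orders, we get $\Cc_\Omega(L_{K_1})=\Cc_\Omega(L_{K_2})$. Theorem \ref{main-general} gives $L_{K_1}=\alpha L_{K_2}\gamma$.

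Both operators annihilate constants, so $L_{K_2}(\gamma-1)=0$. Since $\gamma-1$ has compact support, $\gamma=1$. Thus $K_1(x,y)=\alpha(x)K_2(x,y)$ for $x\neq y$. The two kernels are symmetric and positive on $\{x-y\in\Hh\}$, so $\alpha$ is locally constant. Therefore $\alpha=1$ and $K_1=K_2$.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent\textbf{Example 1: Perturbations of the truncated fractional Laplacian.} Let $A_0:=L_K$ with $K=(\kappa\mathbf 1_{\Hh})(x-y)$, where $\Hh$ is a simple polytope or the unit ball. Let $\Psi_1,\Psi_2$ have propagation in $\rho\Hh$ for some $\rho<1$. In the case of the ball, suppose also that they are pseudodifferential. Then $A_0+\Psi_j$ is admissible, where for the ball we use Step 2 of the proof of Theorem \ref{main-ucp}.

If these two operators have the same Cauchy data, Theorem \ref{main-general} gives $\alpha(x)\gamma(y)=1$ for $y-x\in\Hh\setminus\rho\Hh$. So $\alpha,\gamma$ are locally constant, and $\Psi_1=\Psi_2$. This is a counterpart of \cite[Theorem 1.1]{Co} in which the known operator has finite range, only slightly longer than that of the perturbation. The condition $\rho<1$ is sharp, as shown by $\Psi_1=0$ and $\Psi_2=\gamma^{-1}A_0\gamma-A_0$, with $\gamma>0$ and $0\neq\gamma-1\in C_c^\infty(\Omega)$.
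\vspace{5mm}

\noindent\textbf{Example 2: Dimension one.} Let $\Omega=(-10,10)$, $A_0u(x):=\int_{x-1}^{x+1}u$, and $0\neq q\in C_c^\infty((-1,1))$. The operators $A_1:=A_0+q$ and $A_2:=A_0+q(\cdot-2)$ are of type (P). By the argument of Example 1, they are not related by multiplications as in Theorem \ref{main-general}.

If $u\in\Ss_\Omega(A_1)$, differentiating the equation gives $u(y)=u(y-2)$ for $y\in(-9,0)\cup(2,11)$. Let $\widetilde u:=u(\cdot-2)$ on $[0,2]$, and $\widetilde u:=u$ elsewhere. Then $\widetilde u=u(\cdot-2)$ on $(-9,11)$, so $\widetilde u$ is smooth and $A_2\widetilde u=0=A_1u$ on $(-8,10)$. Outside $[-1,3]$ we have $A_2\widetilde u=A_0u=A_1u$. Thus $\Cc_\Omega(A_1)\subset\Cc_\Omega(A_2)$, and the opposite inclusion is proved in the same way. So Theorem \ref{main-general} fails for $n=1$.
\vspace{5mm}

\noindent\textbf{Example 3: Infinite horizon.} After a translation, $\overline B_\epsilon\subset\Omega$ for some small $\epsilon$. Let $w,\varphi\in C_c^\infty(\R^n)$ be real, non-zero and supported in $\overline B_\epsilon$, with $\int\varphi=0$. Let $K$ be a conductivity, or let $K(x,y)=\kappa(x-y)$ with $s>0$. Put $f:=L_Kw$ and
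$$U_tu:=u+t\langle u,\varphi\rangle w,\qquad e_t:=t(f\otimes\varphi+\varphi\otimes f)+t^2\langle f,w\rangle\,\varphi\otimes\varphi .$$
Since $\int f=\int\varphi=0$, we have $\int e_t(x,y)\,dy=0$, and therefore
$$B_K(U_tu,U_tv)=B_K(u,v)+\iint e_t(x,y)u(x)v(y)\,dx\,dy=B_{K-e_t}(u,v).$$
For small $t\neq0$ we have $e_t\not\equiv0$, because $\langle f,w\rangle>0$. Moreover, $U_t$ maps each class of $H^s/\widetilde H^s(\Omega)$ onto itself. On real data the quadratic form of the DN map is the minimum of the energy over the class. Hence $\Lambda_{K-e_t}=\Lambda_K$.

If $K=\kappa$, then $|f(x)|\leq C(1+|x|)^{-n-2s}$, so $K-e_t$ is comparable to $\kappa$ for small $t$. Thus the DN map does not determine even the fractional Laplacian among two-point kernels of infinite range.
\vspace{5mm}

\noindent\textbf{Example 4: A spherical horizon without the UCP.} For each small $\epsilon$, the Appendix provides a conductivity $K$ with horizon $\overline B_1$ and a function $w$ as in Example 3 such that $f=L_Kw$ is supported in $\overline B_{1/2}$. Then $e_t$ is a test function supported in $\{|x-y|<1\}$. So for small $t\neq0$, the kernels $K$ and $K-e_t$ are distinct conductivities with horizon $\overline B_1$ and equal DN maps. The UCP assumption in Theorem \ref{main-ball} therefore cannot be removed, for any $\Omega$, $s$ and $n\geq2$.

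\section{Appendix}

Let $c:=1/(4\sqrt n)$ and $0<\epsilon\leq\min\{c,\frac1{12}\}$. We construct a real, non-zero $w\in\E$ supported in $\overline B_\epsilon$, and a test function $\beta(x,y)\geq-\frac12$ supported in $\{\frac13<|x|<2,\ |y|\leq\epsilon\}$, such that
\begin{equation}\label{cancel}
\int_{B_1(x)}(1+\beta(x,y))\,w(y)\,dy=0
\end{equation}
whenever $|x|\geq\frac12$. This suffices for Example 4. Indeed, let $0\leq\zeta\leq1$ be an even cutoff function supported in $B_{1/4}$ and equal to $1$ near $0$. The choice
$$a(x,y):=\zeta(x-y),\qquad b(x,y):=1-\zeta(x-y)+\beta(x,y)+\beta(y,x)$$
gives a conductivity $K$. For $|x|\geq\frac12$, the integral in \eqref{cancel} is $-L_Kw(x)$.

As in \cite{Bo}, $w$ is a series of oscillating bumps, and the contribution of each bump is cancelled by changing the weight on the next one.
\vspace{3mm}

\noindent\textbf{Step 1.} Let $\nu$ be one of the $2n$ vectors $\pm e_i$, and fix a unit vector $\omega\perp\nu$. Fix a real $\chi\in C_c^\infty(B_{c/8})$, $\chi\not\equiv0$. Let $j_0$ be large, and for $j\geq j_0$ put
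$$y_j:=(\epsilon-2^{-j})\nu,\qquad\psi_j(y):=\chi(2^j(y-y_j))\cos(4^j\omega\cdot y),\qquad w_\nu:=\sum_{j\geq j_0}\frac{\psi_j}{j!}.$$
The function $\psi_j$ is supported in the ball $D_j$ with centre $y_j$ and radius $2^{-j}c/8$, and these balls are disjoint. For $j_0$ large, each $\psi_j$ takes both signs and $\|\psi_j\|_{L^2}^2\geq c'2^{-nj}$. Since $\|\psi_j\|_{C^N}\leq C_N4^{Nj}$, the function $w_\nu$ is smooth. Its support lies in $\overline B_\epsilon\cap\overline B_\sigma(\epsilon\nu)$, where $\sigma:=2^{1-j_0}$. We take $j_0$ so large that $\sigma<c\epsilon/2$, which makes these $2n$ supports disjoint, and we let $w:=\sum_\nu w_\nu$.
\vspace{3mm}

\noindent\textbf{Step 2.} Let $O_\nu:=\{x:x\cdot\nu>2c\}$. For $x\in O_\nu$ and $|y|\leq\epsilon$ we have $(x-y)\cdot\nu>c$. If also $|x-y|\leq1$, then $1-(\omega\cdot(x-y))^2\geq c^2$. So Lemma \ref{osc} applies to
$$g_j(x):=\int_{B_1(x)}\psi_j(y)\,dy .$$
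The frequency is $4^j$, while each derivative of the amplitude costs $2^j$. Hence every derivative of $g_j$ is $O(2^{-Nj})$ on $O_\nu$, for all $N$.

If $x\in O_\nu$ and $g_j(x)\neq0$, then $D_{j+1}\subset B_1(x)$. To see this, take $y\in D_j\cap B_1(x)$ and $y'\in D_{j+1}$. Then $y'-y=2^{-j-1}\nu+e$ with $|e|\leq2^{-j}c/4$, so for $j_0$ large
$$|x-y'|^2=|x-y|^2-2(x-y)\cdot(y'-y)+|y'-y|^2\leq1-\tfrac c2\,2^{-j}+4^{-j}<1 .$$
Define
$$\beta_\nu(x,y):=-\sum_{j\geq j_0}(j+1)\,g_j(x)\,\frac{\psi_{j+1}(y)}{\|\psi_{j+1}\|_{L^2}^2}.$$
The series converges uniformly with all its derivatives on $O_\nu\times\R^n$, and $|\beta_\nu|\leq\frac12$ if $j_0$ is large. For $x\in O_\nu$,
\begin{equation}\label{tip}
\int_{B_1(x)}\beta_\nu(x,y)w(y)\,dy=-\sum_{j\geq j_0}\frac{g_j(x)}{j!}=-\int_{B_1(x)}w_\nu(y)\,dy .
\end{equation}

\noindent\textbf{Step 3.} We solve \eqref{cancel} for $x$ near a given point $x_0$, with a smooth $\beta\geq-\frac12$ supported in $\{|y|\leq\epsilon\}$.

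Suppose first that $B_1(x_0)$ contains one of the points $\epsilon\nu$. Then $w$ takes both signs in $B_1(x_0)$. Choose non-negative $\varphi_\pm\in C_c^\infty(B_1(x_0)\cap B_\epsilon)$ with $\int\varphi_\pm w=\pm1$, and let $C:=\|w\|_{L^1}$. Then we can take
$$\beta(x,y):=C\varphi_+(y)+\Big(C+\int_{B_1(x)}w\Big)\varphi_-(y).$$

Suppose now that $|x_0-\epsilon\nu|\geq1$ for all $\nu$. Then $|x_0|\geq\frac34$, so $x_0\cdot\nu'\geq3c$ for one of our vectors $\nu'$. If $\overline B_1(x_0)$ meets $\spt w_\nu$, then
$$2\epsilon\,x_0\cdot(\nu'-\nu)=|x_0-\epsilon\nu|^2-|x_0-\epsilon\nu'|^2\leq(1+\sigma)^2-1\leq3\sigma<2c\epsilon ,$$
and hence $x_0\in O_\nu$. We let $\beta$ be the sum of the $\beta_\nu$ over these $\nu$. The summands have disjoint supports in $y$, so $|\beta|\leq\frac12$. For $x$ near $x_0$, the ball $B_1(x)$ misses the supports of the remaining $w_\nu$, and \eqref{cancel} follows from \eqref{tip}.

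Finally, we cover the annulus $\{\frac12\leq|x|\leq1+\epsilon\}$ by finitely many such neighbourhoods, all contained in $\{\frac13<|x|<2\}$. We combine the local solutions using non-negative cutoff functions in $x$ whose sum is at most $1$, and equals $1$ on the annulus. The resulting $\beta$ satisfies \eqref{cancel} on the annulus. For $|x|>1+\epsilon$ the identity holds because $B_1(x)$ does not meet $\spt w$. \qed

\end{document}
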